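\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\real}{\mathbb R}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\zn}{\mathbb Z^n}
\newcommand{\Ft}{\mathcal F}
\newcommand{\Sc}{\mathcal S}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\ve}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vk}{\varkappa}
\newcommand{\e}{\mathbf e}
\newcommand{\Ex}{\mathbb E}
\newcommand{\di}{\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wh}{\widehat}
\newcommand{\bli}{\begin{enumerate}[{\upshape\bfseries (i)}]}
\newcommand{\eli}{\end{enumerate}}

\begin{document}
\title{$r$-nuclear Fourier transforms}
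\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when the Fourier transform is an $r$-nuclear mapping, $0<r<\infty$, between Besov or Triebel-Lizorkin spaces $A^{s_1}_{p_1,q_1}(\rn)$ and $A^{s_2}_{p_2,q_2}(\rn)$ with $1\le p_1,p_2,q_1,q_2\le\infty$. Unless $2<p_1=p_2<r$, the criterion consists of two strict inequalities for $s_1$ and $s_2$, governed by one exponent. We compute this exponent except when $p_2<2<p_1$ and $r$ lies below an explicit bound. There we find its asymptotics as $r\to0$, which disproves the formula suggested by all other cases. If $2<p_1=p_2<r$, then limiting smoothness is admissible.
\end{abstract}

\section{Introduction}\label{S1}

Let $\Ft$ denote the Fourier transform on $\Sc'(\rn)$, normalised by
\[
(\Ft\varphi)(\xi)=\wh\varphi(\xi)=\int_{\rn}\e(-x\xi)\,\varphi(x)\,\di x,\qquad \e(\tau)=e^{2\pi i\tau},\quad\varphi\in\Sc(\rn).
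\]
Other normalisations differ by a dilation and a constant, which affects none of our results. We consider
\begin{equation}\label{map}
\Ft:\quad A^{s_1}_{p_1,q_1}(\rn)\hra A^{s_2}_{p_2,q_2}(\rn),\qquad A\in\{B,F\}.
\end{equation}
For $p_1=p_2=p$, continuity and compactness were studied in \cite{T22,HST23}. The result closest to ours is the main theorem of Haroske, Skrzypczak and Triebel \cite{HST22}. For $1<p,q_1,q_2<\infty$ it states that \eqref{map} is nuclear if, and only if,
\begin{equation}\label{old}
s_1>n+\min(0,d^n_p)\quad\text{and}\quad s_2<-n+\max(0,d^n_p),\qquad d^n_p=2n\Big(\frac1p-\frac12\Big).
\end{equation}
Several cases with parameters equal to $1$ or $\infty$ are treated there as well.

Nuclearity is the case $r=1$ of the increasing scale of $r$-nuclear mappings, due to Grothendieck \cite{Gro} for $r\le1$ and to Persson and Pietsch \cite{PP} for $r>1$. We deal with the whole scale, and with independent $p_1,p_2$. Put
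\begin{equation}\label{ab}
\alpha=\frac12-\frac1{p_1},\qquad\beta=\frac1{p_2}-\frac12 .
\end{equation}
Theorem~\ref{main} shows that, unless $2<p_1=p_2<r$, the mapping \eqref{map} is $r$-nuclear if, and only if,
\begin{equation}\label{crit}
s_1>n(\lambda-\alpha)\quad\text{and}\quad s_2<-n(\lambda-\beta),
\end{equation}
where $\lambda$ depends only on $r,p_1,p_2$. For $r\le1$ and $p_1=p_2$ this is \eqref{old} with $\pm n/r$ in place of $\pm n$. For $r>1$ the exponent $\lambda$ is always explicit, and in part non-linear in $1/p_1$, $1/p_2$.

Two effects have no counterpart for $r=1$. First, for $r\le1$ one has $\lambda=\frac1r+\min(\alpha,\beta,\alpha+\beta)$ whenever $p_1\le2$, or $p_2\ge2$, or $r$ is not too small. But this formula is false for every pair $p_2<2<p_1$ and small $r$. In that range we prove the criterion \eqref{crit}, two-sided bounds for $\lambda$, and $\lambda-\frac1r\to0$ as $r\to0$. We do not obtain the exact value of $\lambda$ there.

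Secondly, if $2<p_1=p_2=p<r$, then equality in \eqref{crit} may occur. For instance,
\[
\Ft:\quad B^{n/p}_{p,p}(\rn)\hra B^{-n/p'}_{p,p}(\rn),\qquad 2<p<r,
\]
is $r$-nuclear if, and only if, $p>3$. Theorem~\ref{limit} covers all Besov spaces in this family, except for general $q_1,q_2$ at this one pair $(s_1,s_2)$.

We reduce the problem to Fourier matrices. The model is K\"onig's reduction of Sobolev embeddings to finite-dimensional identities \cite{Koe}. Limit orders based on Walsh matrices go back to Pietsch, see \cite{Kat}. For $r>1$ we use averaging over symmetries as in \cite{GG}, and the methods developed for identities and diagonal operators in \cite{Pie72,CMP}. The effect for small $r$ comes from the non-rigidity of Fourier matrices. Polynomial interpolation on a concentrated range of values is an idea of Alman and Williams \cite{AW}, and products of primes were used by Dvir and Liu \cite{DL}. Malykhin \cite{Mal} and Sinai \cite{Sin} proved related approximation results in $L_p$, $p<2$, for the Walsh and the trigonometric system, respectively. The estimate we need is proved below.

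Section~\ref{S2} contains the tools. Section~\ref{S3} contains the main theorem, its proof and the limiting cases. Section~\ref{S4} comments on weighted spaces.

\section{Definitions and ingredients}\label{S2}
\subsection{Definitions and some basic properties}

We write $\tau_\pm=\max(\pm\tau,0)$ and $\frac1p+\frac1{p'}=1$. The norm in $\ell_p$ or $\ell_p^N$ is $\|\cdot\|_p$, and $(\cdot,\cdot)$ is the bilinear dual pairing. Constants in $\lesssim$ and $\sim$ may depend on $n,r$, the parameters of the spaces and an auxiliary $\ve$ in exponents, but not on levels or sizes of matrices.

The spaces $B^s_{p,q}(\rn)$ and $F^s_{p,q}(\rn)$ are those of \cite{T83}, with $s\in\real$, $1\le p,q\le\infty$, and $p<\infty$ in the $F$-case. We usually omit $\rn$. For $\ve>0$ one has
\begin{equation}\label{emb}
B^s_{p,\min(p,q)}\hra F^s_{p,q},\qquad B^s_{p,1}\hra A^s_{p,q}\hra B^s_{p,\infty}\hra B^{s-\ve}_{p,1}.
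\end{equation}

\subsection{Wavelet characterisations}

Let $\psi_0,\psi_1\in\Sc(\real)$ be the real Meyer scaling function and wavelet. Their Fourier transforms have compact support, $\wh\psi_1$ vanishes near $0$, and $|\wh\psi_1(\xi)|\ge2^{-1/2}$ for $\frac12\le|\xi|\le1$. Put
\[
\psi_G=\psi_{G_1}\otimes\dots\otimes\psi_{G_n},\qquad\psi^j_{G,m}=\psi_G(2^j\cdot-m),
\]
where $j\in\mathbb N_0$, $m\in\zn$, $G\in\{0,1\}^n$, and $G\ne0$ if $j\ge1$. Every $f\in\Sc'$ has the expansion
\[
f=\sum_{j=0}^\infty P_jf,\qquad P_jf=\sum_{G,m}c^{j,G}_m(f)\,\psi^j_{G,m},\qquad c^{j,G}_m(f)=2^{jn}(f,\psi^j_{G,m}),
\]
in $\Sc'$. The coefficient map is an isomorphism of $B^s_{p,q}$ onto the sequence space normed by the right-hand side of
\begin{equation}\label{wav}
\|f\,|B^s_{p,q}\|\sim\Big\|\Big(2^{j(s-\frac np)}\big\|(c^{j,G}_m(f))_{G,m}\big\|_p\Big)_j\Big\|_q ,
\end{equation}
see \cite{Mey} and \cite[Section~3.1]{T06}.

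With $M=2^{j+k}$, a change of variables gives
\begin{equation}\label{matrix}
\begin{aligned}
c^{k,H}_l(\Ft\psi^j_{G,m})&=2^{-jn}\,\e\Big(-\frac{lm}M\Big)\,\Phi_M\Big(\frac lM,\frac mM\Big),\\
\Phi_M(x,y)&=\int_{\rn}\e(-y\eta)\,\wh\psi_G\Big(x+\frac\eta M\Big)\psi_H(\eta)\,\di\eta .
\end{aligned}
\end{equation}
The function $\wh\psi_G(x+\tau\eta)\psi_H(\eta)$ of $(x,\eta)$ depends smoothly on $\tau\in[0,1]$ as an element of $\Sc(\real^{2n})$. Hence
\begin{equation}\label{Phi}
\Phi_M\ \text{ and }\ M\big(\Phi_M-\wh\psi_G\otimes\wh\psi_H\big),\quad M\ge1,\quad\text{are bounded in }\Sc(\real^{2n}).
\end{equation}

\subsection{Fourier matrices}

Let $U_N=N^{-1/2}\big(\e(-lm/N)\big)_{l,m=0}^{N-1}$. This matrix is symmetric and unitary. The Hausdorff-Young inequality reads
\begin{equation}\label{HY}
\|U_N^{\pm1}v\|_{w'}\le N^{\frac12-\frac1w}\|v\|_w,\qquad1\le w\le2 ,
\end{equation}
and it holds likewise for the tensor power $U_M^{\otimes n}$, with $N=M^n$.

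\begin{lemma}\label{comp}
\bli
\item If $M,N$ are coprime, then $U_{MN}$ equals $U_M\otimes U_N$ up to permutations of rows and columns.
\item If $N\ge2M$, then $\sqrt M\,U_M=\sqrt N\,DU_NE$, where $E$ is the extension by zero, and the absolute row and column sums of $D$ are bounded by an absolute constant $c_0\ge1$.
\eli
\end{lemma}

\begin{proof}
Part (i) is the Chinese remainder theorem. For (ii) fix a smooth $\chi$ supported in $(-1,2)$ with $\chi=1$ on $[0,1]$, and put $V(\xi)=\sum_m\chi(m/M)\e(-m\xi)$. Then
\[
|V(\xi)|\le cM\big(1+M\operatorname{dist}(\xi,\mathbb Z)\big)^{-2}.
\]
Every $g(\xi)=\sum_{m=0}^{M-1}v_m\e(-m\xi)$ satisfies $g(\xi)=\frac1N\sum_{l'=0}^{N-1}g(\frac{l'}N)V(\xi-\frac{l'}N)$. So $D=\big(\frac1NV(\frac lM-\frac{l'}N)\big)_{l,l'}$ has the required properties.
\end{proof}

\section{$r$-nuclear mappings}\label{S3}
\subsection{Preliminaries}

Let $X,Y$ be complex Banach spaces. A mapping $T:X\to Y$ is $r$-nuclear if $T=\sum_ia_i\otimes b_i$, that is $Tf=\sum_i(f,a_i)b_i$ with $a_i\in X'$ and $b_i\in Y$, where
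\[
\begin{aligned}
&\Big(\sum_i\|a_i\|^r\|b_i\|^r\Big)^{1/r}<\infty&&\text{if }0<r\le1,\\
&\Big(\sum_i\|a_i\|^r\Big)^{1/r}\sup_{\|g|Y'\|\le1}\Big(\sum_i|(b_i,g)|^{r'}\Big)^{1/r'}<\infty&&\text{if }1<r<\infty .
\end{aligned}
\]
The infimum of these expressions is denoted by $\nu_r(T)$. The $r$-nuclear mappings form a complete operator ideal in which finite rank mappings are dense, and $\nu_r^{\min(r,1)}$ is subadditive \cite{Pie78}. We put
\[
u(N)=\nu_r\big(U_N:\ell^N_{p_1}\to\ell^N_{p_2}\big),\qquad u_n(M)=\nu_r\big(U_M^{\otimes n}:\ell^{M^n}_{p_1}\to\ell^{M^n}_{p_2}\big).
\]
For $M\ge2$ choose powers of the first $n$ primes which are comparable to $M$, either all at most $M/2$ or all at least $2M$. Lemma~\ref{comp}, with (ii) applied in each variable, yields
\begin{equation}\label{un}
u(N')\lesssim u_n(M)\lesssim u(N'')\qquad\text{for some }N'\sim N''\sim M^n .
\end{equation}

\begin{proposition}\label{blocks}
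Let $X=B^{s_1}_{p_1,q_1}$, $Y=B^{s_2}_{p_2,q_2}$, $0<r<\infty$, and
\[
\omega_{jk}=2^{-j(s_1+n\alpha)}\,2^{k(s_2-n\beta)} .
\]
\bli
\item The mappings $T_{jk}=P_k\Ft P_j:X\to Y$ satisfy $\nu_r(T_{jk})\lesssim\omega_{jk}\,u_n(2^{j+k})$.
\item If $\Ft:X\hra Y$ is $r$-nuclear, then
\[
\liminf_{i\to\infty}\omega_{i0}\,u_n(2^i)=\liminf_{i\to\infty}\omega_{0i}\,u_n(2^i)=0 .
\]
\eli
\end{proposition}

\begin{proof}
\emph{Step 1.} We claim that, uniformly for $\Phi$ in a bounded subset of $\Sc(\real^{2n})$,
\begin{equation}\label{smooth}
\nu_r\Big(M^{-n/2}\big(\e(-\tfrac{lm}M)\Phi(\tfrac lM,\tfrac mM)\big)_{l,m\in\zn}:\ \ell_{p_1}\to\ell_{p_2}\Big)\lesssim u_n(M).
\end{equation}
For each lattice cube $\gamma+[0,1)^{2n}$, multiply $\Phi$ by a smooth cut-off and expand it in a Fourier series on the concentric cube of side $3$. The coefficients decay faster than any power, jointly in $\gamma$ and the frequency. Now $\e(-lm/M)$ is $M$-periodic in $l$ and $m$. So each term of the series, restricted to the lattice cube, contributes its coefficient times $U_M^{\otimes n}$, composed with unimodular diagonal matrices, a restriction and an extension by zero. Summation proves \eqref{smooth}. Part (i) follows from \eqref{wav}--\eqref{Phi}, because for $M=2^{j+k}$
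\[
2^{-j(s_1-n/p_1)}\,2^{k(s_2-n/p_2)}\,2^{-jn}=\omega_{jk}M^{-n/2}.
\]

\emph{Step 2.} Let $G=(1,\dots,1)$ and $\Lambda_M=\zn\cap\big([-M,-\frac M2)\cup[\frac M2,M)\big)^n$. This is a complete residue system modulo $M$, and the sets $\Lambda_{2^i}$ are pairwise disjoint. For $M=2^{j+k}$ define $E_{jk}:\ell_{p_1}(\Lambda_M)\to X$ and $Q_{jk}:Y\to\ell_{p_2}(\Lambda_M)$ by
\[
E_{jk}v=2^{-j(s_1-\frac n{p_1})}\sum_{m\in\Lambda_M}v_m\psi^j_{G,m},\qquad Q_{jk}g=2^{k(s_2-\frac n{p_2})}\big(c^{k,G}_l(g)\big)_{l\in\Lambda_M}.
\]
These mappings are uniformly bounded. By \eqref{matrix},
\begin{equation}\label{QFE}
Q_{jk}\Ft E_{jk}=\omega_{jk}\big(\Delta U_M^{\otimes n}\Delta+R_M\big),\qquad\Delta=\operatorname{diag}\big(\wh\psi_G(l/M)\big)_{l\in\Lambda_M}.
\end{equation}
Here $\Delta^{-1}$ is uniformly bounded. By \eqref{Phi} and \eqref{smooth}, the entries of $R_M$ are $O(M^{-1-n/2})$ and $\nu_r(R_M)\lesssim u_n(M)/M$. So for large $M$
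\begin{equation}\label{low}
\nu_r(Q_{jk}\Ft E_{jk})\gtrsim\omega_{jk}\,u_n(M).
\end{equation}

\emph{Step 3.} Let $\Ft$ be $r$-nuclear and $\ve>0$. Choose $S=\sum_{\mu=1}^da_\mu\otimes b_\mu$ with $\nu_r(\Ft-S)<\ve$. Put $E_i=E_{i0}$ and $Q_i=Q_{i0}$. Then
\begin{equation}\label{off}
\nu_r\big(Q_{i'}(\Ft-S)E_i\big)\lesssim\ve\qquad\text{for all }i,i',
\end{equation}
with a constant independent of $\ve$. By \eqref{low} it is enough to find arbitrarily large $i$ with $\nu_r(Q_iSE_i)\lesssim\ve$. If $p_2<\infty$, then $\|Q_ib_\mu\|_{p_2}\to0$ by the disjointness of the $\Lambda_{2^i}$, and we are done.

Let $p_2=\infty$. The finite sets $\big\{((Q_ib_\mu)_l)_{\mu=1}^d:l\in\Lambda_{2^i}\big\}\subset\mathbb C^d$ are uniformly bounded. Pass to a subsequence along which they converge in the Hausdorff metric. Given $\delta>0$, for all large $i,i'$ in this subsequence there is a map $\sigma:\Lambda_{2^i}\to\Lambda_{2^{i'}}$ such that $Rv=v\circ\sigma$ satisfies $\|Q_ib_\mu-RQ_{i'}b_\mu\|_\infty\le\delta$ for all $\mu$. For small $\delta$, depending on $S$, it follows that
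\[
\nu_r\big(Q_iSE_i-RQ_{i'}SE_i\big)\le\ve .
\]
Since $R$ has norm one between the $\ell_\infty$ spaces, \eqref{off} gives
\[
\nu_r(Q_iSE_i)\lesssim\ve+\nu_r(Q_{i'}\Ft E_i).
\]
For fixed $i$ the range of $\Ft E_i$ is a finite-dimensional subspace of $\Sc$. So the last term tends to zero as $i'\to\infty$. This proves the first assertion in (ii).

For the second put $E_i=E_{0i}$ and $Q_i=Q_{0i}$. If $p_1>1$, then $\|E_i'a_\mu\|_{p_1'}\to0$. If $p_1=1$, the above selection applies to the vectors $E_i'a_\mu\in\ell_\infty$. It gives a contraction $R$ between $\ell_1$ spaces with $\nu_r(Q_iSE_i-Q_iSE_{i'}R)\le\ve$. Finally $\nu_r(Q_i\Ft E_{i'})\to0$ as $i'\to\infty$, since $Q_i\Ft$ consists of finitely many functionals from $\Sc$. We conclude as before.
\end{proof}

\subsection{Main assertion}

\begin{theorem}\label{main}
Let $0<r<\infty$, $s_1,s_2\in\real$ and $1\le p_1,p_2,q_1,q_2\le\infty$, with finite $p_i$ for $F$-spaces. Let $\alpha,\beta$ be given by \eqref{ab}.
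\bli
\item The limit $\lambda=\lim_{N\to\infty}\log u(N)/\log N$ exists. Unless $2<p_1=p_2<r$,
\[
\Ft:\quad A^{s_1}_{p_1,q_1}(\rn)\hra A^{s_2}_{p_2,q_2}(\rn)
\]
is $r$-nuclear if, and only if, both $s_1>n(\lambda-\alpha)$ and $s_2<-n(\lambda-\beta)$.
\item Let $r\le1$. If $p_1\le2$, or $p_2\ge2$, or $\frac1r\le1+\big|1-\frac1{p_1}-\frac1{p_2}\big|$, then
\begin{equation}\label{nat}
\lambda=\frac1r+\min(\alpha,\beta,\alpha+\beta).
\end{equation}
Otherwise one has, with an absolute constant $C$,
\begin{equation}\label{hard}
\frac12\Big(\alpha+\beta+1-\frac1r\Big)_+\le\lambda-\frac1r\le\min\big(\alpha,\beta,Cr^{1/3}\big).
\end{equation}
\item Let $r>1$ and $z=\big|\frac12-\frac1r\big|$. Then $\lambda=\frac12+\beta_+-\alpha_-+\vr$, where
\begin{equation}\label{rho}
\vr=\begin{cases}\min(\alpha_+,z)\,\big(1-\beta_-/z\big)_+&\text{for }1<r<2,\\[2pt]
-\big(\min(\beta_-,z)-\alpha_+\big)_+&\text{for }2\le r<\infty .\end{cases}
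\end{equation}
\eli
\end{theorem}

\begin{remark}
Let $p_1=p_2=p$, so that $\beta=-\alpha$. For $r\le1$ the criterion is
\[
s_1>\frac nr+\min(0,d^n_p),\qquad s_2<-\frac nr+\max(0,d^n_p),
\]
which for $r=1$ is \eqref{old}, now for all $1\le p,q_1,q_2\le\infty$. For $r>1$, apart from $2<p<r$, it is
\[
s_1>\frac np+n\vr,\qquad s_2<-\frac n{p'}-n\vr,\qquad
\vr=\begin{cases}\dfrac{(\frac12-\frac1p)(\frac1p-\frac1{r'})}{\frac1r-\frac12}&\text{if }2<p<r',\\[8pt]0&\text{otherwise.}\end{cases}
\]
If $p_2<2<p_1$, then $\alpha,\beta>0$, and \eqref{hard} shows that \eqref{nat} fails for all small $r$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
Propositions~\ref{small} and \ref{large} below give the existence of $\lambda$, parts (ii) and (iii), and the bound $u(N)\gtrsim N^\lambda$ unless $2<p_1=p_2<r$.

\emph{Step 1.} Assume \eqref{crit}. By \eqref{un}, $u_n(M)\lesssim M^{n\lambda+\ve}$ for every $\ve>0$. So Proposition~\ref{blocks}(i) shows that $\sum_{j,k}T_{jk}$ converges unconditionally in the $r$-nuclear mappings from $B^{s_1}_{p_1,\infty}$ into $B^{s_2}_{p_2,1}$. Summing first over $k$ and then over $j$ in $\Sc'$ identifies the sum as $\Ft$. Now use \eqref{emb}.

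\emph{Step 2.} If \eqref{map} is $r$-nuclear, then so is $\Ft:B^{s_1}_{p_1,1}\hra B^{s_2}_{p_2,\infty}$. By \eqref{un}, $u_n(M)\gtrsim M^{n\lambda}$. Proposition~\ref{blocks}(ii) then forces $s_1+n\alpha>n\lambda$ and $s_2-n\beta<-n\lambda$.
\end{proof}

\subsection{The exponent for $r\le1$}

The lower bound in the next assertion has no $\ve$-loss. This is why the limiting values of $s_1,s_2$ can be excluded even where $\lambda$ is not known exactly.

\begin{proposition}\label{small}
Let $0<r\le1$. Then $\lambda$ exists, it satisfies Theorem~\ref{main}(ii), and
\begin{equation}\label{fek}
u(N)\ge c_0^{-2}\,24^{-\lambda-\frac12}\,N^\lambda,\qquad N\in\mathbb N .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1.} Put $d(N)=\sqrt N\,u(N)\ge1$ and $d^*(\xi)=\max_{N\le\xi}d(N)$ for $\xi\ge1$. The $\ell_p$ norms are multiplicative on tensor products. So tensoring two representations and using Lemma~\ref{comp} gives
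\[
d(MN)\le d(M)d(N)\quad\text{for coprime }M,N,\qquad d(M)\le c_0\,d(N)\quad\text{for }N\ge2M .
\]
For $\xi,\eta\ge1$ take a power of $2$ in $[2\xi,4\xi)$ and a power of $3$ in $[\eta,3\eta)$. Their product shows that $d^*(\xi\eta)\le c_0\,d^*(4\xi)\,d^*(3\eta)$. Hence the non-decreasing function $D(\xi)=c_0\,d^*(12\xi)\ge1$ satisfies $D(\xi\eta)\le D(\xi)D(\eta)$.

By Fekete's lemma $\log D(\xi)/\log\xi$ converges, as $\xi\to\infty$, to its infimum over $\xi>1$. Call it $\lambda+\frac12\ge0$. For $N\ge24$,
\[
c_0^{-2}(N/24)^{\lambda+\frac12}\le c_0^{-2}D(N/24)\le d(N)\le D(N).
\]
This proves that the limit exists and equals $\lambda$. It also proves \eqref{fek}, which is trivial for $N<24$.

\emph{Step 2.} Expanding $U_N$ by rows, or by columns, gives $u(N)\le N^{1/r+\alpha}$ and $u(N)\le N^{1/r+\beta}$. For odd $N$ the vectors $\phi_l=N^{-1/2}\big(\e((m^2+lm)/N)\big)_m$, $0\le l<N$, form an orthonormal basis. By Gauss sums all entries of $U_N\phi_l$ have modulus $N^{-1/2}$. So $U_N=\sum_l\overline{\phi_l}\otimes U_N\phi_l$ gives $u(N)\le N^{1/r+\alpha+\beta}$. This proves $\le$ in \eqref{nat} for all parameters.

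On Hilbert spaces $\nu_r$ dominates the Schatten $r$-quasi-norm. Composing $U_N$ with the identities $\ell_2^N\to\ell_{p_1}^N$ and $\ell^N_{p_2}\to\ell^N_2$, we obtain
\begin{equation}\label{hilb}
N^{1/r}\le N^{\alpha_-+\beta_-}\,u(N).
\end{equation}
This proves \eqref{nat} if $\alpha\le0$ or $\beta\le0$, and it gives $\lambda\ge1/r$ otherwise.

\emph{Step 3.} Let $\alpha,\beta>0$ and $\vk=\frac1r-1\le\alpha+\beta$. Put
\[
\sigma=\min\Big(\alpha,\beta,\frac{\alpha+\beta-\vk}2\Big),\qquad\frac1w=\frac12+\sigma .
\]
Consider any representation $U_N=\Gamma\sum_i\theta_i^{1/r}a_i\otimes b_i$ with $\|a_i\|_{p_1'}=\|b_i\|_{p_2}=1$, $\theta_i>0$ and $\sum\theta_i=1$. The sets
\[
I=\Big\{m:\sum_i\theta_i|a_i(m)|^{p_1'}\le\frac2N\Big\},\qquad J=\Big\{l:\sum_i\theta_i|b_i(l)|^{p_2}\le\frac2N\Big\}
\]
have at least $N/2$ elements each. With $\tau_i=\min(1,2/(N\theta_i))$ one has $|a_i|^{p_1'}\le\tau_i$ on $I$ and $|b_i|^{p_2}\le\tau_i$ on $J$. Since $w\ge p_1'$ and $w\ge p_2$,
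\[
\|a_i1_I\|_w\,\|b_i1_J\|_w\le\tau_i^{\alpha-\sigma}\tau_i^{\beta-\sigma}\le\Big(\frac2{N\theta_i}\Big)^{\vk}.
\]
Pair the representation with the complex conjugate of $U_N$ on $J\times I$. By \eqref{HY},
\[
\frac N4\le\Gamma\sum_i\theta_i^{1/r}N^{-\sigma}\Big(\frac2{N\theta_i}\Big)^{\vk}=2^\vk\,\Gamma\,N^{-\sigma-\vk}.
\]
Hence $\lambda\ge\frac1r+\sigma$. This gives \eqref{nat} for $\vk\le|\alpha-\beta|$. Together with \eqref{hilb} it gives the lower bound in \eqref{hard}.

\emph{Step 4.} It remains to prove $\lambda\le\frac1r+Cr^{1/3}$. Since $u(N)$ is largest for $p_1=\infty$, $p_2=1$, we take these values. By Step 2, $\lambda\le\frac1r+\frac12$, so we may assume that $r$ is small. Put
\[
\ve=r^{1/3},\qquad k=\lceil1/r\rceil,\qquad 2K=e^{2/\ve}.
\]
By Chebyshev's bounds there are distinct primes $N_1,\dots,N_k$ in $[K,2K]$. Let $N$ be their product.

Write $U_{N_\mu}=H_\mu W_\mu$, where
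\[
H_\mu=\operatorname{Re}U_{N_\mu}-\operatorname{Im}U_{N_\mu},\qquad(W_\mu v)(m)=\tfrac{1-i}2\,v(m)+\tfrac{1+i}2\,v(-m).
\]
The matrix $W_\mu$ is unitary and has norm at most $2$ on $\ell_\infty$. So $H_\mu$ is real, symmetric and unitary, and hence an involution. Let each $H_\mu$ act on the $\mu$-th factor of the tensor product, and put
\[
\Sigma=\sum_{\mu=1}^k\frac{\id-H_\mu}2,\qquad H=H_1\cdots H_k=(-1)^\Sigma .
\]
Lemma~\ref{comp}(i) gives $u(N)\le2^k\nu_r(H:\ell_\infty^N\to\ell_1^N)$.

The eigenvalues of $\Sigma$, counted with multiplicity, are distributed as a sum of $k$ independent $\{0,1\}$-valued random variables. By Hoeffding's inequality all but at most $2e^{-2\ve^2k}N$ of them lie in a set $\{s_0,\dots,s_0+d\}\subset[0,k]$ with $d\le2\ve k$. On this set $(-1)^s$ agrees with the polynomial
\[
R(s)=(-1)^{s_0}\sum_{j=0}^d(-2)^j\binom{s-s_0}j .
\]
For all $s\in\{0,\dots,k\}$ one has $|R(s)|\le2^{d+1}4^k\le16^k$.

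Expand $v\mapsto R\big(\sum_\mu(1-v_\mu)/2\big)$ in Walsh functions on $\{\pm1\}^k$. This gives
\[
R(\Sigma)=\sum_{|S|\le d}c_S\prod_{\mu\in S}H_\mu,\qquad\sum_S|c_S|\le32^k .
\]
The columns of $H_\mu$ have $\ell_1$ norm at most $\sqrt{2K}$. So those of $R(\Sigma)$ have $\ell_1$ norm at most $32^k(2K)^{\ve k}\le64^kN^\ve$. Expansion by columns yields
\[
\nu_r\big(R(\Sigma)\big)\le64^kN^{1/r+\ve}.
\]

The symmetric matrix $H-R(\Sigma)$ has rank at most $2e^{-2\ve^2k}N$, and its eigenvalues have modulus at most $32^k$. Its spectral decomposition and $\|v\|_1\le\sqrt N\|v\|_2$ give
\[
\nu_r\big(H-R(\Sigma)\big)\le\big(2e^{-2\ve^2k}N\big)^{1/r}32^kN\le2^{1/r}32^kN^{1/r},
\]
where we used $e^{-2\ve^2k/r}=(2K)^{-k}\le1/N$.

Altogether $u(N)\le3^{1/r}128^kN^{1/r+\ve}$. Inserting this in \eqref{fek}, we get $N^\lambda\le c^kN^{1/r+\ve}$ with an absolute constant $c$. As $\log N\ge k\log K\ge k/\ve$, it follows that $\lambda\le\frac1r+(1+\log c)\ve$.
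\end{proof}

\subsection{The exponent for $r>1$}

Let $t=r'$. The $t$-summing norm $\pi_t(S)$ of $S:Y\to X$ is the least constant such that
\begin{equation}\label{L}
\big(\Ex\|Sv\|^t\big)^{1/t}\le\pi_t(S)\sup_{\|g|Y'\|\le1}\big(\Ex|(v,g)|^t\big)^{1/t}
\end{equation}
for all random vectors $v$ with finitely many values. It is non-increasing in $t$. For a random $g\in Y'$, Fubini's theorem gives the implication
\begin{equation}\label{U}
\|Sv\|^t\le\Ex|(v,g)|^t\ \text{ for all }v\in Y\quad\Longrightarrow\quad\pi_t(S)^t\le\Ex\|g\,|Y'\|^t .
\end{equation}
For finite-dimensional $X,Y$ and $T:X\to Y$ one has the trace duality \cite{PP}
\begin{equation}\label{dual}
\nu_r(T)=\max\big\{|\tr(ST)|:\ \pi_t(S:Y\to X)\le1\big\}.
\end{equation}

We also use independent symmetric $w$-stable random variables $\theta_i$, with $1<t<w\le2$. They satisfy
\begin{equation}\label{stable}
\Big(\Ex\Big|\sum_iv_i\theta_i\Big|^t\Big)^{1/t}\sim\|v\|_w,\qquad\mathbb P(|\theta_i|>\tau)\lesssim\tau^{-w}.
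\end{equation}
For $a>t$ with $a\ne w$ it follows that
\begin{equation}\label{stable2}
\big(\Ex\|(\theta_i)_{i=1}^N\|_a^t\big)^{1/t}\lesssim N^{\max(1/a,1/w)}.
\end{equation}
Indeed, for $a<w$ use Jensen's inequality. For $a>w$ split the $\theta_i$ at modulus $N^{1/w}$, and estimate the small parts in $\ell_a$ and the large parts in $\ell_t$.

\begin{proposition}\label{large}
Let $1<r<\infty$, and let $\lambda$ be the number given in Theorem~\ref{main}(iii). Then $u(N)\sim N^\lambda$, unless $2<p_1=p_2<r$. In the latter case $N^{\lambda-\ve}\lesssim u(N)\lesssim N^\lambda$ for all $\ve>0$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $V=U_N^{-1}:\ell^N_{p_2}\to\ell^N_{p_1}$. The cyclic shifts and modulations generate a finite group acting irreducibly on $\mathbb C^N$. Its elements $\gamma$, and also $U_N\gamma V$, are isometries of every $\ell_p^N$. By Schur's lemma the average of $\gamma^{-1}SU_N\gamma V$ is $N^{-1}\tr(SU_N)V$. So \eqref{dual} gives
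\[
u(N)\,\pi_t(V)=N .
\]
Put $h=\frac12-\beta_++\alpha_-$ and $\mu=\min(\beta_-,z)$. We have to compare $\pi_t(V)$ with $N^{h-\vr}$.

\emph{Step 2: upper bounds for $t\ge2$.} One has $\|Vv\|_{p_1}\le N^{\alpha_-}\|v\|_2$. Apply \eqref{U} to a vector of random signs if $p_2\le2$, and to $\sqrt N$ times a random coordinate vector if $p_2>2$. This gives $\pi_t(V)\lesssim N^h$. For $p_2\le2$ the bound holds for all $t>1$, by Khintchine's inequality.

Now let $\vr>0$, so that $t>2$, $p_1>2$ and $\beta_-<z$. Taking $N^{1/t}$ times a random row of $V$ in \eqref{U}, we find
\[
\pi_t\big(V:\ell_{p_2}^N\to\ell_t^N\big)\le N^{1/t-\beta}=N^{h-(z-\beta_-)}.
\]
With $\theta=\min(\alpha_+,z)/z$ one has $\|Vv\|_{p_1}\le\|Vv\|_2^{1-\theta}\|Vv\|_t^\theta$. H\"older's inequality in \eqref{L} then yields $\pi_t(V)\lesssim N^{h-\theta(z-\beta_-)}=N^{h-\vr}$.

\emph{Step 3: lower bounds for $t\ge2$.} Let $\xi$ have independent symmetric $\{0,\pm1\}$-valued coordinates, each non-zero with probability $\delta\in[1/N,1]$. Put $v=U_N\xi$. Then $(\Ex\|Vv\|_{p_1}^t)^{1/t}\gtrsim(\delta N)^{1/p_1}$. If $\|g\|_{p_2'}\le1$, then \eqref{HY} gives
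\[
\|U_Ng\|_2\le N^{\beta_+},\qquad\|U_Ng\|_t\le N^{\beta_+-\mu}.
\]
Rosenthal's inequality \cite{Ros} states that
\[
\big(\Ex|(\xi,y)|^t\big)^{1/t}\lesssim\delta^{1/2}\|y\|_2+\delta^{1/t}\|y\|_t .
\]
So \eqref{L} implies
\[
\pi_t(V)\gtrsim\frac{(\delta N)^{1/p_1}N^{-\beta_+}}{\max\big(\delta^{1/2},\,\delta^{1/t}N^{-\mu}\big)} .
\]
Choose $\delta=1$ if $p_1\le2$, $\delta=N^{-\mu/z}$ if $2<p_1<t$, and $\delta=1/N$ otherwise. The right-hand side becomes $N^h$, $N^{h-\alpha(1-\mu/z)}$ and $N^{h-(z-\mu)}$, respectively. In each case this is $N^{h-\vr}$.

\emph{Step 4: $t<2$.} Step 3 gives $\pi_t(V)\ge\pi_2(V)\gtrsim N^h$. With Step 2 this settles $p_2\le2$. So let $p_2>2$. A random coordinate vector in \eqref{L} gives $\pi_t(V)\ge N^{h+\mu-\alpha_+}$. Together the two bounds show $\pi_t(V)\gtrsim N^{h-\vr}$.

For the converse let $\frac1w=\frac12+\sigma$ with $0\le\sigma\le z$. By \eqref{HY},
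\[
\|Vv\|_{p_1}\le N^{\alpha_--\min(\alpha_+,\sigma)}\|v\|_w .
\]
If $\beta_-\ge z$, take $\sigma=z$, that is $w=t$. Use \eqref{U} with $N^{1/t}$ times a random coordinate vector. This gives $\pi_t(V)\le N^{h+(z-\alpha_+)_+}=N^{h-\vr}$.

If $\beta_-<z$, then \eqref{U}, \eqref{stable} and \eqref{stable2} with $a=p_2'$ give
\[
\pi_t(V)\lesssim N^{h+\max(\sigma,\beta_-)-\min(\alpha_+,\sigma)},\qquad0\le\sigma<z,\quad\sigma\ne\beta_- .
\]
For $\alpha_+<\beta_-$ take $\sigma=\alpha_+$. For $\alpha_+>\beta_-$ take any $\sigma$ strictly between $\beta_-$ and $\min(\alpha_+,z)$. In both cases the exponent is $h-\vr$. There remains $0<\alpha_+=\beta_-<z$, which means $2<p_1=p_2<r$. Here $\vr=0$, and $\sigma=\beta_-+\ve$ gives the exponent $h+\ve$.
\end{proof}

\subsection{Limiting cases}

We turn to the family excluded in Theorem~\ref{main}(i). Here $\lambda=\frac12$, and the critical values are $s_1=n/p$ and $s_2=-n/p'$.

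\begin{theorem}\label{limit}
Let $2<p<r<\infty$ and $1\le q_1,q_2\le\infty$. Consider
\begin{equation}\label{mapB}
\Ft:\quad B^{s_1}_{p,q_1}(\rn)\hra B^{s_2}_{p,q_2}(\rn).
\end{equation}
\bli
\item There is no $r$-nuclear mapping \eqref{mapB} if $s_1<n/p$ or $s_2>-n/p'$. If $s_1\ge n/p$ and $s_2<-n/p'$, then \eqref{mapB} is $r$-nuclear.
\item If $s_1>n/p$ and $s_2=-n/p'$, then \eqref{mapB} is $r$-nuclear if, and only if, $q_2>p'$.
\item If $s_1=n/p$, $s_2=-n/p'$ and $q_1=q_2=p$, then \eqref{mapB} is $r$-nuclear if, and only if, $p>3$.
\eli
\end{theorem}

\begin{proof}
The first sentence of (i) follows from Propositions~\ref{blocks}(ii) and \ref{large}, with \eqref{un}. Note that now $t=r'<p'<2$ and $0<\alpha<z=\frac1t-\frac12$.

\emph{Step 1.} We prove a logarithmic gain,
\begin{equation}\label{log}
u_n(2^L)\lesssim N^{1/2}(L+1)^{-1/p'},\qquad N=2^{Ln}.
\end{equation}
For $0\le l\le L$, the group $(\mathbb Z/2^L\mathbb Z)^n$ has a subgroup of order $h_l=2^{ln}$. Its characters, multiplied by $h_l^{-1/2}$ and translated to its cosets, form an orthonormal basis $(\phi_{l,i})_{i=1}^N$. Let $U=U_{2^L}^{\otimes n}$. The vector $U^{-1}\phi_{l,i}$ has constant modulus on a set of $N/h_l$ points and vanishes elsewhere. Therefore
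\[
U=\frac1{L+1}\sum_{l,i}a_{l,i}\otimes h_l^{-\alpha}\phi_{l,i},\qquad a_{l,i}=h_l^\alpha\,\overline{U^{-1}\phi_{l,i}},\qquad\|a_{l,i}\|_{p'}=N^\alpha .
\]

Put $\rho_l(g)=(\sum_i|(\phi_{l,i},g)|^t)^{1/t}$. Orthogonality gives $\rho_l(g)\le N^z\|g\|_2$. Orthogonality on each coset gives $\rho_l(g)\le h_l^z\|g\|_t$. Let $K$ be the $K$-functional of the couple $(\ell_t,\ell_2)$, let $\tau_l=(N/h_l)^z$, and let $\theta=1-\alpha/z$. Then
\[
h_l^{-\alpha}\rho_l(g)\le N^{z-\alpha}\,\tau_l^{-\theta}K(\tau_l,g).
\]
The $\tau_l$ form a geometric sequence, and $(\ell_t,\ell_2)_{\theta,p'}=\ell_{p'}$ by \cite[Chapter~5]{BL}. With H\"older's inequality we obtain
\[
\Big(\sum_l\big(h_l^{-\alpha}\rho_l(g)\big)^t\Big)^{1/t}\lesssim(L+1)^{\frac1t-\frac1{p'}}N^{z-\alpha}\|g\|_{p'} .
\]
Multiplication by $(L+1)^{-1}((L+1)N)^{1/r}N^\alpha$ proves \eqref{log}. Proposition~\ref{blocks}(i) now gives, for all $q_1,q_2$,
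\begin{equation}\label{Tlog}
\nu_r(T_{jk})\lesssim2^{-j(s_1-n/p)}\,2^{k(s_2+n/p')}\,(1+j+k)^{-1/p'} .
\end{equation}

\emph{Step 2.} For $1<q\le r$ and finitely many $T_i:X\to Y$ one has
\begin{equation}\label{sum}
\nu_r\big((T_i)_i:X\to\ell_q(Y)\big)\le\Big(\sum_i\nu_r(T_i)^q\Big)^{1/q}.
\end{equation}
To see this, scale a nearly optimal representation of $T_i$ so that the two factors in the definition of $\nu_r$ are close to $\nu_r(T_i)^{q/r}$ and $\nu_r(T_i)^{1-q/r}$. Then join the representations and apply H\"older's inequality with $\frac1t=\frac1{q'}+(\frac1q-\frac1r)$.

In (ii) let $q=\min(q_2,p)>p'$ and $Y=B^{s_2}_{p,q}$. By \eqref{Tlog}, $\nu_r(\sum_jT_{jk})\lesssim(1+k)^{-1/p'}$, and this sequence belongs to $\ell_q$. By \eqref{wav} the mapping $(g_k)\mapsto\sum_kP_kg_k$ is bounded from $\ell_q(Y)$ into $Y$. So \eqref{sum} shows that $\Ft=\sum_k\sum_jT_{jk}$ converges with respect to $\nu_r$. This is the sufficiency in (ii).

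For (i) and (iii) we may assume, by \eqref{emb}, that the target is $Y=B^{s_2}_{p,p}$. Choose $\chi_0\in C_0^\infty(\rn)$ and $\chi_j=\chi(2^{-j}\cdot)$ for $j\ge1$, with $\chi\in C_0^\infty(\rn\setminus\{0\})$, such that $\chi_j\Ft P_j=\Ft P_j$. The mapping $g\mapsto(\chi_jg)_j$ is bounded from the Sobolev space $W^m_{p'}$ into $\ell_{p'}(W^m_{p'})$ for all $m\in\mathbb N_0$. By real interpolation the same holds for $B^{-s_2}_{p',p'}$, since $s_2<0$. Duality and \eqref{wav} show that
\[
(g_{jk})\mapsto\sum_j\chi_j\sum_kP_kg_{jk}
\]
is bounded from $\ell_p(Y)$ into $Y$. By \eqref{sum}, $\Ft=\sum_{j,k}\chi_jT_{jk}$ is therefore $r$-nuclear if $\sum_{j,k}\nu_r(T_{jk})^p<\infty$. In view of \eqref{Tlog} and $p/p'=p-1>1$, this holds in (i). It holds in (iii) if $p>3$.

\emph{Step 3.} We prove necessity in (ii) and (iii). In (ii) we may assume $q_2=p'$, and we use the pairs $(0,k)$ with $k\ge2$. In (iii) let $p\le3$, and use all pairs $(j,k)$ with $j+k\ge2$. Put
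\[
\gamma_{0k}=\frac1{k\log k}\quad\text{in (ii)},\qquad\gamma_{jk}=\frac1{(j+k)^2\log(j+k)}\quad\text{in (iii)}.
\]
In both cases $\sum\gamma_{jk}=\infty$, $\sum\gamma_{jk}^{p'}<\infty$, and $\omega_{jk}=M^{-n/2}$ with $M=2^{j+k}$.

Fix a finite set of these pairs. Let $X_0$ be the $\ell_p$ sum of the corresponding spaces $\ell_p(\Lambda_M)$. Let $Y_0$ be their sum normed by $\ell_p$ in $j$ and then by $\ell_{q_2}$ in $k$. The sets $\Lambda_M$ are disjoint for different $M$. So $E=\sum E_{jk}$ on $X_0$ and $Q=(Q_{jk})$ into $Y_0$ are bounded independently of the finite set.

Let $S:Y_0\to X_0$ be block diagonal with blocks $\gamma_{jk}M^{-n/2}\big(\Delta U_M^{\otimes n}\Delta\big)^{-1}$. By \eqref{QFE} and the bound for the entries of $R_M$,
\[
\tr(SQ\Ft E)=\sum\gamma_{jk}\big(1+O(2^{-j-k})\big),
\]
which is unbounded as the finite set grows. By \eqref{dual} it is enough to show that $\pi_t(S)$ stays bounded.

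Put $\sigma_i=\gamma_{jk}M^{-n/p'}$ for the $M^n$ coordinates $i$ of the block $(j,k)$. By \eqref{HY}, $\|Sv\|_p\lesssim\|(\sigma_iv_i)\|_{p'}$. Let the $\theta_i$ be $p'$-stable and $\eta_i=\sigma_i|\theta_i|$. Then \eqref{U} and \eqref{stable} give
\[
\pi_t(S)^t\lesssim\Ex\|\eta\,|Y_0'\|^t .
\]
Write $\eta=\eta^>+\eta^\le$ according to whether $\eta_i>1$ or not. The tail bound in \eqref{stable} gives, for sums over the block $(j,k)$,
\[
\sum_i\Ex(\eta_i^>)^t\lesssim\gamma_{jk}^{p'},\qquad\sum_i\Ex(\eta_i^\le)^{p'}\lesssim(j+k)\gamma_{jk}^{p'},\qquad\sum_i\Ex(\eta^\le_i)^p\lesssim\gamma_{jk}^{p'} .
\]
The norm of $Y_0'$ is dominated by $\|\cdot\|_t$. So the contribution of $\eta^>$ is bounded.

In (iii) one has $Y_0'=\ell_{p'}$. The contribution of $\eta^\le$ is bounded since $\sum_{j,k}(j+k)\gamma_{jk}^{p'}<\infty$ for $p'\ge\frac32$.

In (ii) one has $Y_0'=\ell_p(\ell_{p'})$. For independent $\zeta_i\ge0$ and $a\ge1$, Rosenthal's inequality \cite{Ros} reads $\Ex(\sum\zeta_i)^a\lesssim(\sum\Ex\zeta_i)^a+\sum\Ex\zeta_i^a$. Applied in each block with $\zeta_i=(\eta_i^\le)^{p'}$ and $a=p/p'$, it gives
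\[
\Ex\|\eta^\le\,|Y_0'\|^p\lesssim\sum_{k\ge2}\big(k^{p-1}\gamma_{0k}^p+\gamma_{0k}^{p'}\big)<\infty .\qedhere
\]
\end{proof}

\begin{remark}
By \eqref{emb}, part (i) and the sufficiency in (ii) also hold for $F$-spaces. We have not decided the necessity in (ii) for $F$-spaces, nor the pair $(n/p,-n/p')$ for general $q_1,q_2$. The logarithm in Step 3 is of the type found by L.~Schwartz for diagonal operators, see \cite{Pie72}.
\end{remark}

\section{Weighted spaces}\label{S4}

Let $w_\sigma(x)=(1+|x|^2)^{\sigma/2}$, and let $A^s_{p,q}(\rn,w_\sigma)$ be normed by $\|w_\sigma f\,|A^s_{p,q}\|$. Multiplication by $w_\sigma$ and the lift $\Ft^{-1}w_\tau\Ft$ are isomorphisms within this scale, shifting the weight and the smoothness, respectively \cite[Theorem~6.5]{T06}. The Fourier transform interchanges these two operations. As observed in \cite[Section~4]{HST22}, the mapping
\[
\Ft:\quad A^{s_1+\tau}_{p_1,q_1}(\rn,w_\sigma)\hra A^{s_2+\sigma}_{p_2,q_2}(\rn,w_\tau),\qquad\sigma,\tau\in\real,
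\]
therefore differs from \eqref{map} only by isomorphisms. Hence Theorems~\ref{main} and \ref{limit} apply to it with the same conditions on $s_1$ and $s_2$.

\end{document}
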